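# The Cheeger–Müller Theorem for Open Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every manifold of bounded geometry the densities of analytic and of Reidemeister torsion differ by a regulator term and a natural divergence. No spectral gap, group action, growth condition or model at infinity is assumed. We deduce the Cheeger–Müller theorem for measured foliations and unimodular random manifolds, and a version for the relative torsion of pairs of open manifolds.

## 1. Introduction

The interest of analytic torsion [26] rests on the theorem of Cheeger [10] and Müller [21], [22] that for closed manifolds it equals Reidemeister torsion. For an open manifold both sides are undefined, since heat operators have no trace and $0$ usually lies in the essential spectrum. The analytic side can be rescued by subtracting a second heat operator. Eichhorn [14] does this for bounded geometry under the assumption $\inf\sigma_e(\Delta)>0$; see also Müller [23]. It can also be rescued by averaging, as for coverings and foliations [18]. The basic question is whether the result is still a combinatorial invariant.

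To our knowledge this has been answered in two settings. One is that of flat bundles of Hilbert modules over a compact manifold, in particular normal coverings ([9], [8], [6], [29]). The other is that of ends of a prescribed shape, such as cylinders or cusps ([17], [2], [24]; compare [19] for discrete spectrum). We show that bounded geometry alone suffices.

Let $M$ have bounded geometry, and let $K$ be a bounded triangulation and $F$ a unimodular flat bundle. Cut off the heat integrals defining analytic and combinatorial torsion at time $T$, and let $\mathfrak a_T(a)$, $\mathfrak c_T(a)$ be the contributions of a vertex $a$. Our main result, Theorem 6.1, is the identity
$$\mathfrak a_T(a)-\mathfrak c_T(a)=\mathfrak r_T(a)+\sum_b J_T(a,b). \tag{1.1}$$
Here $\mathfrak r_T$ is uniformly bounded and tends, as $T\to\infty$, to the density of the regulator on $L_2$-harmonic forms. The kernel $J_T$ is antisymmetric, uniformly summable and *natural*: it is given by one measurable, isomorphism invariant rule for all manifolds with the same bounds. Naturality is the essential point, because on a nonamenable manifold every bounded function is the divergence of some bounded flow [4].

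There are two applications.

* For every measured foliation and every unimodular random manifold with bounded triangulation, analytic and Reidemeister torsion agree up to the regulator (Theorem 7.1, Corollary 7.2). No determinant class condition is needed. Approximation by closed manifolds is not available here, since unimodular objects need not be limits of finite ones ([5], [15]).
* Let two manifolds of bounded geometry agree outside compact sets, with arbitrary topology inside. Then the difference of their truncated relative analytic and Reidemeister torsions is always bounded. It converges to the relative regulator if the heat kernels, minus their harmonic parts, decay locally faster than $t^{-1/2}$. This includes the case $\inf\sigma_e(\Delta)>0$. If the ends are topological cylinders on which $F$ is acyclic, it converges without any spectral assumption (Theorem 8.1).

We use the theorem for closed manifolds and do not reprove it. To each set $A$ of vertices we attach a manifold $M_A$, which is closed for finite $A$ and is two copies of $M$ for the set of all vertices. Then $J_T(a,b)$ is obtained from the mean effect at $a$ of adding $b$ to a random set. This is Owen's formula for the Shapley value [25], or Russo's formula in percolation. The outcome is an analogue, for nonlocal spectral densities, of Gilkey's theorem that a local invariant with vanishing integrals is a divergence [16]. The use of a mapping cone to remove the bottom of the spectrum is due to Carey, Mathai and Mishchenko and is developed in [8].

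Section 2 fixes the notation, and section 3 constructs $\mathfrak r_T$. In section 4 we estimate the effect of a distant change of the manifold. Section 5 constructs $M_A$, and section 6 proves (1.1). Sections 7 and 8 contain the applications.

## 2. Flat bundles, cell structures and torsion densities

Throughout, $(M^n,g)$ has no boundary and need not be connected or orientable. Its injectivity radius is positive, and its curvature is bounded together with all covariant derivatives. $F$ is a flat real vector bundle with a Euclidean metric $h$. We assume that $h^{-1}\nabla h$ is bounded with all covariant derivatives and that the induced metric on $\det F$ is flat.

A *cell structure* is a regular CW decomposition $K$ of $M$, with a point $x_e$ in each cell $e$, which can be subdivided into a smooth triangulation such that

* the parametrizations of the simplices by standard simplices have uniformly bounded differential and inverse differential;
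* each closed cell consists of a bounded number of simplices.

We call $K$ a *bounded triangulation* if it is itself such a triangulation, the $x_e$ are the barycentres, and the second covariant derivatives of the parametrizations are also uniformly bounded. General cell structures occur only in the proofs.

We call $\mathbf M=(M,F,K)$ a *triple*. Its *bounds* are $n$, the rank of $F$ and the constants in the conditions above. Constants $c,C$ depend only on the bounds unless indicated. A subset of $M$ is *small* if it is covered by a bounded number of unit balls; this number counts among the bounds. A *test function* is a measurable $\varphi$ with $|\varphi|\le1$ and small support.

Let $\Omega^q$ be the space of $F$-valued $L_2$-forms, with differential $d$, and put $D=d+d^*$, $\Delta=D^2$. Let $C^q$ be the Hilbert sum of the $F_{x_e}$ over the $q$-cells, with coboundary $\delta$ and Laplacian $\Delta^K$. Functions on $M$ act on $C^q$ through their values at the $x_e$.

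We use the standard facts on bounded geometry (cf. [27]). The operator $D$ is self-adjoint with unit propagation speed, and $D^k$ has domain $H^k$. Local elliptic estimates, Sobolev inequalities and the small time heat expansion hold uniformly. In particular the sup norms over the cells of a form in $H^n$ are square summable. So integration over cells, using parallel transport to $x_e$, is a bounded map $I:H^n\to C$ with $Id=\delta I$.

**Definition.** For $T\ge1$ and a test function $\varphi$ set
$$\mathfrak a_T(\varphi)=\frac12\,\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^T t^{s-1}\sum_q(-1)^q q\,\operatorname{tr}(\varphi e^{-t\Delta_q})\,dt, \tag{2.1}$$
by meromorphic continuation. Define $\mathfrak c_T(\varphi)$ in the same way with $\Delta^K$. Both are bounded by $C(T)$.

Let $R_q:\ker\Delta_q\to\ker\Delta^K_q$ be $I$ followed by orthogonal projection. It is invertible, as we shall see in 3.2. Extend $\log R_qR_q^*$ by zero to $C^q$ and set
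$$\mathfrak r(\varphi)=-\frac12\sum_q(-1)^q\operatorname{tr}(\varphi\log R_qR_q^*).$$

**Theorem 2.1** (Cheeger, Müller, Bismut–Zhang). *If $M$ is closed, then $\mathfrak a_T(1)-\mathfrak c_T(1)\to\mathfrak r(1)$ as $T\to\infty$.*

This is the equality of the Ray–Singer and Reidemeister metrics on $\det H^*(M,F)$ when the metric on $\det F$ is flat. See [10], [21], [22], and [3] for arbitrary dimension. The Reidemeister metric is invariant under subdivision [20], so cell structures are allowed. The zero modes contribute $\frac12(\gamma+\log T)\sum(-1)^qq\,b_q$ to both $\mathfrak a_T(1)$ and $\mathfrak c_T(1)$, where $\gamma$ is Euler's constant. $\square$

## 3. The mapping cone and the regulator

Fix a real even function $\psi$ with $\psi(0)=1$ and $\hat\psi\in C_c^\infty(-1,1)$. Then $I_\psi=I\psi(D):\Omega\to C$ is a bounded chain map of bounded propagation, and $I_\psi^*$ maps $C$ boundedly into every $H^k$.

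On $\mathcal H^q=\Omega^q\oplus C^{q-1}$ set
$$d_\varepsilon(\omega,c)=(d\omega,\ \varepsilon I_\psi\omega-\delta c),\qquad \mathcal D_\varepsilon=d_\varepsilon+d_\varepsilon^*=\mathcal D_0+\varepsilon B,\qquad B=I_\psi+I_\psi^* .$$
Let $N$ be the degree operator of $\mathcal H$ and $\operatorname{Str}=\operatorname{tr}(-1)^N$. Let $P$ be the projection onto the cochains and $\Pi$ the projection onto $\ker\mathcal D_0$.

**Lemma 3.1.** *There is $c_0>0$, depending only on the bounds, such that $|\mathcal D_\varepsilon|\ge c_0\varepsilon$ for $0<\varepsilon\le1$.*

**Proof.** We first show that $I_\psi$ is an isomorphism on unreduced cohomology (compare [12]). We have $1-\psi(D)=dk+kd$ with $k=d^*(1-\psi(D))D^{-2}$ bounded on all Sobolev spaces. So $H^\infty=\bigcap H^k$ computes $L_2$-cohomology, and it suffices to treat $I:H^\infty\to C$.

We may replace $K$ by its simplicial subdivision. Indeed, the acyclic carrier argument gives a homotopy equivalence of the two cochain complexes. It can be chosen bounded, since subdivided cells have finitely many combinatorial types.

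Barycentric coordinates are uniformly Lipschitz. Hence there is a smooth partition of unity with uniformly bounded derivatives subordinate to the open stars. Its Whitney forms [28] give a chain map $C\to H^\infty$ which is a right inverse of $I$. This proves surjectivity.

For injectivity we use Dupont's operators ([13], Theorem 2.16). These are a chain map $E$ from cochains to compatible piecewise smooth forms and an operator $s$ with $EI-1=ds+sd$. Both act simplex by simplex. They are built from products with elementary forms and radial homotopies, so they are bounded in the sup norm. If $\omega\in H^\infty$ is closed and $I\omega=\delta c$, then $\omega=d(Ec-s\omega)$, and this primitive is square integrable.

Thus $(\mathcal H,d_1)$ is exact, and $\mathcal D_1$ is invertible. The norm of the inverse depends only on the bounds. Otherwise a disjoint union of triples with the same bounds would contradict what we have proved.

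Finally $d_\varepsilon=\varepsilon^Pd_1\varepsilon^{-P}$. So $h_\varepsilon=\varepsilon^Pd_1^*\mathcal D_1^{-2}\varepsilon^{-P}$ is a contraction of $d_\varepsilon$ of norm at most $C/\varepsilon$, and
$$\|u\|^2=\langle h_\varepsilon u,d_\varepsilon^*u\rangle+\langle h_\varepsilon d_\varepsilon u,u\rangle\le C\varepsilon^{-1}\|u\|\,\|\mathcal D_\varepsilon u\|.\qquad\square$$

Write $X_\eta=\sqrt T\,\mathcal D_0+\eta B=\sqrt T\,\mathcal D_{\eta/\sqrt T}$ and $\eta_0=e^{-\gamma/2}$. Then
$$\int_0^\infty\big(e^{-\lambda\eta^2}-1_{\eta\le\eta_0}\big)\frac{d\eta}\eta=-\frac12\log\lambda\qquad(\lambda>0). \tag{3.1}$$

**Definition.** The *regulator at time $T$* is
$$\mathfrak r_T(\varphi)=-\int_0^{\sqrt T}\operatorname{Str}\Big(\varphi P\big(e^{-X_\eta^2}-1_{\eta\le\eta_0}e^{-X_0^2}\big)\Big)\frac{d\eta}\eta-\frac12\int_T^\infty\operatorname{Str}\big(\varphi Ne^{-t\mathcal D_1^2}\big)\frac{dt}t. \tag{3.2}$$
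The *defect* is $\mathfrak d_T=\mathfrak a_T-\mathfrak c_T-\mathfrak r_T$.

**Proposition 3.2.** *The $R_q$ are invertible. For test functions, $|\mathfrak r_T(\varphi)|\le C$ for all $T\ge1$, and $\mathfrak r_T(\varphi)\to\mathfrak r(\varphi)$ as $T\to\infty$.*

**Proof.** The operator $e^{-\mathcal D_1^2/2}$ maps boundedly into every $H^k\oplus C$. By 3.1 the second term of (3.2) is therefore $O(e^{-c_0^2T})$.

In the first term $\varphi P$ has bounded trace norm. By 3.1, $\|e^{-X_\eta^2}\|\le e^{-c_0^2\eta^2}$ for $\eta\le\sqrt T$. The Cauchy integral along $\operatorname{Im}\zeta=\pm1$ gives $\|e^{-X_\eta^2}-e^{-X_0^2}\|\le C\eta$. This yields an integrable majorant independent of $T$.

We claim that for fixed real $\eta$ and $f\in C_0(\mathbf R)$
$$f(X_\eta)\to f(\eta\Pi B\Pi)\,\Pi\quad\text{strongly as }T\to\infty. \tag{3.3}$$
We have $(X_0-\zeta)^{-1}\to-\zeta^{-1}\Pi$ strongly. The Neumann series then gives (3.3) for $f(\lambda)=(\lambda-\zeta)^{-1}$ with $|\operatorname{Im}\zeta|>|\eta|\,\|B\|$. These functions generate $C_0(\mathbf R)$ as a closed algebra, which proves the claim.

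Now $\Pi B\Pi=R+R^*$. The bound $e^{-c_0^2\eta^2}$ passes to the limit, so $R$ is invertible. Moreover $Pe^{-X_\eta^2}P\to e^{-\eta^2RR^*}P\Pi$. The assertion follows from dominated convergence and (3.1), since $C^q$ has degree $q+1$ in $\mathcal H$. $\square$

**Proposition 3.3.** *If $M$ is closed, then $\mathfrak d_T(1)=0$ for every $T\ge1$.*

**Proof.** Put $u(t,\varepsilon)=\operatorname{Str}(Ne^{-t\mathcal D_\varepsilon^2})$ and $p(t,\varepsilon)=\operatorname{Str}(Pe^{-t\mathcal D_\varepsilon^2})$. We have $\varepsilon\partial_\varepsilon d_\varepsilon=[P,d_\varepsilon]$, $\varepsilon\partial_\varepsilon d^*_\varepsilon=-[P,d^*_\varepsilon]$ and $[N,d_\varepsilon]=d_\varepsilon$. As in [26], cyclicity of the supertrace gives
$$\varepsilon\partial_\varepsilon u=-2t\operatorname{Str}(P\mathcal D_\varepsilon^2e^{-t\mathcal D_\varepsilon^2})=2t\,\partial_tp .$$
Let $\chi=\sum(-1)^q\dim C^q$. Then $p(t,0)=-\chi$, and
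$$T\partial_T(\mathfrak a_T(1)-\mathfrak c_T(1))=\tfrac12\big(u(T,0)+\chi\big).$$
On the other hand,
$$-\mathfrak r_T(1)=\int_0^1\big(p(T,\varepsilon)+\chi\,1_{\varepsilon\le\eta_0/\sqrt T}\big)\frac{d\varepsilon}\varepsilon+\frac12\int_T^\infty u(t,1)\frac{dt}t .$$
Applying $T\partial_T$ to the right side gives $\frac12(u(T,1)-u(T,0))-\frac12\chi-\frac12u(T,1)$. Hence $\mathfrak d_T(1)$ is constant. Its limit is zero by 2.1 and 3.2. $\square$

## 4. General resolvent estimates

We need to sum the effects of distant changes. Pointwise decay of the resolvent does not suffice, since the volume may grow at a higher rate. We therefore bound each effect by the *square* of a Hilbert–Schmidt norm $\|\cdot\|_2$.

Let $\rho\ge1$ bound the diameters of the cells and the propagation of $\delta$ and $B$. For a Lipschitz function $\theta$ we have $\|[\mathcal D_\varepsilon,\theta]\|\le C\operatorname{Lip}\theta$. For the nonlocal part, this follows by cutting $M$ into pieces of bounded diameter, each interacting with a bounded number of others.

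We allow complex $\varepsilon$ in $\mathcal D_\varepsilon=\mathcal D_0+\varepsilon B$ and write $G=(\mathcal D_\varepsilon-z)^{-1}$. Fix $0<\varepsilon_*\le 1$ with $\varepsilon_*\|B\|\le\frac14$ for all triples with the given bounds. Let $\Gamma_0,\Gamma_1,\Gamma_2$ be the boundaries of
$$S_0=\{\operatorname{dist}(\varepsilon,[0,1])\le\varepsilon_*\},\qquad S_1=\{2|\operatorname{Im}z|\ge1+|\operatorname{Re}z|\},$$
$$S_2=\{|\operatorname{Re}z|\ge\max(c_0/2,\ 2|\operatorname{Im}z|)\}.$$
In this section $(\varepsilon,z)$ lies in $S_0\times S_1$ or in $\{1\}\times\Gamma_2$. Then $\|G\|\le C\langle z\rangle^{-1}$, where $\langle z\rangle=1+|z|$.

Write $d_U=\operatorname{dist}(\cdot,U)$ and $U^r=\{d_U\le r\}$, and put $L=(n+5)(1+\rho)$. Components of $M$ not meeting $U$ contribute nothing below and are ignored.

**Lemma 4.1.** *For small $U$,*
$$\|1_U\,G\,(1+d_U)\,1_{\{d_U\ge L\}}\|_2\le C\langle z\rangle^{-2}.$$

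**Proof.** Put $w=1+d_U$. The identity $w^{-1}Gw=G-w^{-1}G[\mathcal D_\varepsilon,w]G$, applied first to truncations of $w$, shows $\|w^{-1}Gw\|\le C$. Let $v$ have compact support in $\{d_U\ge L\}$ and put $u=Gwv$. Then $\|u\|_{U^L}\le C\|v\|$, and $(\mathcal D_\varepsilon-z)u=0$ on $\{d_U<L\}$.

For a cutoff $\theta$ supported in that set, $\theta u=G[\mathcal D_\varepsilon,\theta]u$. Hence
$$\|u\|_{U^r}\le C\langle z\rangle^{-1}\|u\|_{U^{r+1+\rho}}\qquad(r+1+\rho\le L). \tag{4.1}$$
Writing $u=(\omega,c)$, we have $D\omega=z\omega-\varepsilon I_\psi^*c$ on the same set. Since $I_\psi^*$ is smoothing, interior elliptic estimates give
$$\|\omega\|_{H^n(U^1)}\le C\langle z\rangle^n\|u\|_{U^{2+\rho}}.$$
After $n+2$ applications of (4.1) we obtain $\|\omega\|_{H^n(U^1)}+\|c\|_U\le C\langle z\rangle^{-2}\|v\|$. The restriction $H^n(U^1)\to L_2(U)$ has bounded Hilbert–Schmidt norm, and $U$ meets a bounded number of cells. $\square$

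Let $\nu$ be the measure $\langle z\rangle^2|dz|$ on $\{0\}\times\Gamma_1$ and on $\{1\}\times\Gamma_2$, plus $\langle z\rangle^2|d\varepsilon||dz|$ on $\Gamma_0\times\Gamma_1$. Set
$$W(U,U')=\int\|1_UG1_{U'}\|_2^2\,d\nu .$$
This is symmetric in $U,U'$, because $\nu$ is invariant under complex conjugation. If $U$ is small, and the sets $U_j$ have bounded overlap and distance at least $L$ from $U$, then 4.1 gives
$$\sum_j\operatorname{dist}(U,U_j)^2\,W(U,U_j)\le C. \tag{4.2}$$

**Proposition 4.2.** *Let $\mathbf M,\mathbf M'$ have the same bounds and be identified outside closed sets $Z,Z'$, not necessarily compact. Let $\varphi$ be a test function supported in a small set $U$ with $\operatorname{dist}(U,Z)\ge2L$. Then*
$$|\mathfrak d_T(\varphi)-\mathfrak d'_T(\varphi)|\le C(T)\,W(U,Z^L),$$
*where $W$ is computed on $\mathbf M$ alone. The same holds separately for $\mathfrak a_T$, $\mathfrak c_T$ and the two terms of (3.2). For the second of these terms, $C(T)\to0$ as $T\to\infty$.*

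**Proof.** Let $\theta$ be a 1-Lipschitz cutoff which is $0$ on $Z^{2\rho}$ and $1$ outside $Z^{2\rho+1}$. Multiplication by $\theta$ defines $\Theta:\mathcal H\to\mathcal H'$. By finite propagation speed, the operators
$$Q=\mathcal D_\varepsilon'\Theta-\Theta\mathcal D_\varepsilon,\qquad \tilde Q=\Theta^*\mathcal D_\varepsilon'-\mathcal D_\varepsilon\Theta^*$$
are bounded and supported in $Z^L\setminus Z$. We have $G'\Theta=\Theta G-G'QG$ and $\Theta^*G'=G\Theta^*-G\tilde QG'$. Combining them,
$$1_U(G'-G)1_U=1_UG\,(\tilde QG'Q-\Theta^*Q)\,G1_U .$$
Hence the trace norm satisfies
$$\|1_U(G'-G)1_U\|_1\le C\big(\|1_UG1_{Z^L}\|_2^2+\|1_{Z^L}G1_U\|_2^2\big). \tag{4.3}$$
By 4.1 this is $O(\langle z\rangle^{-4})$. It remains to express each term by resolvents.

For $\mathfrak a_T$ and $\mathfrak c_T$ take $\varepsilon=0$ and write the heat operators as Cauchy integrals over $\Gamma_1$. The function $1_U(G'-G)1_U$ is holomorphic and $O(\langle z\rangle^{-4})$ on $S_1$, so its integral over $\Gamma_1$ vanishes. We may therefore replace $e^{-tz^2}$ by $e^{-tz^2}-1=O(t|z|^2)$. This gives
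$$|\operatorname{tr}(\varphi e^{-t\Delta_q})-\operatorname{tr}(\varphi e^{-t\Delta_q'})|\le C(T)\,t\,W(U,Z^L),\qquad 0<t\le T, \tag{4.4}$$
and likewise for cochains. The difference of the expressions (2.1) is thus a convergent integral against $dt/t$, with the required bound.

In the first term of (3.2) put $\eta=\varepsilon\sqrt T$. Let $p(\varepsilon)$ be the difference of the two values of $\operatorname{Str}(\varphi Pe^{-T\mathcal D_\varepsilon^2})$. The Cauchy integral over $\Gamma_1$ extends $p$ holomorphically to $S_0$. For $0<\varepsilon\le1$, both $|p(\varepsilon)|$ and $|p(\varepsilon)-p(0)|/\varepsilon$ are at most $C\int_{\Gamma_0}|p|$. Now apply (4.3).

The second term of (3.2) is a Cauchy integral over $\Gamma_2$ of the function $\int_T^\infty e^{-tz^2}dt/t$, which is $O(e^{-cT|z|^2})$ there. Again (4.3) applies. $\square$

## 5. Manifolds attached to sets of vertices

Now let $M$ be connected and $K$ a bounded triangulation with vertex set $V$ and barycentric coordinates $t_a$. Average the $t_a$ with a normalized smooth radial kernel of fixed small radius. This gives functions $\phi_a\ge0$ with $\sum\phi_a=1$, with uniformly bounded derivatives and supports of bounded diameter.

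Call distinct vertices $a,b$ *neighbours* if the supports of $\phi_a$ and $\phi_b$ meet. Fix a colouring $V=V_1\sqcup\dots\sqcup V_l$, with $l$ bounded, in which neighbours have different colours. Everything in this section is determined by $\mathbf M$, its bounds and the colouring.

**Lemma 5.1.** *There are $s_a\in[2,3]$ such that the functions $u_A=\sum_{a\in A}s_a\phi_a-1$ satisfy $|u_A|+|du_A|\ge c>0$ on $M$ for all $A\subset V$.*

**Proof.** We use induction on the colours, starting from $u_\emptyset=-1$. Suppose the inequality holds with a constant $c'$ for all $A'\subset V_1\cup\dots\cup V_{j-1}$. The supports of the $\phi_a$, $a\in V_j$, are disjoint. So it suffices to treat $u_{A'}+s_a\phi_a$ for one $a\in V_j$.

Since $\phi_a\ge0$ has bounded Hessian, $|d\phi_a|^2\le C\phi_a$. For a small uniform $\lambda>0$ the inequality therefore persists on $\{\phi_a\le\lambda\}$, with constant $c'/2$, for every $s_a\in[2,3]$.

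On $\{\phi_a\ge\lambda\}$ write $u_{A'}+s\phi_a=\phi_a(s-v)$ with $v=-u_{A'}/\phi_a$. Only a bounded number of functions $v$ occur. Read in a bounded number of small normal charts, they form a tuple which lies in a fixed $C^\infty$-compact set of tuples of functions on a closed ball. By Sard's theorem each such tuple has a common regular value in $[2,3]$, and this is an open condition.

By compactness there are a finite set $S\subset[2,3]$ and $c''>0$, depending only on the bounds, such that some $s\in S$ satisfies $|s-v|+|dv|\ge c''$ on $\{\phi_a\ge\lambda\}$ for all the $v$. Let $s_a$ be the least such $s$. $\square$

**Proposition 5.2.** *There are triples $\mathbf M_A$, $A\subset V$, with bounds depending only on those of $\mathbf M$, and 1-Lipschitz maps $\pi:M_A\to M$, with the following properties.*

**a.** *Preimages of small sets are small.*

**b.** *$M_\emptyset$ is empty, $M_A$ is closed for finite $A$, and $\mathbf M_V$ consists of two copies of $\mathbf M$.*

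**c.** *The part of $\mathbf M_A$ over a set $U$ depends only on $A\cap U^C$.*

**Proof.** Fix a smooth odd nondecreasing function $\beta$ with $\beta(u)=u$ near $0$ and $\beta(u)=1$ for $u\ge1$. Put $b_A=\beta\circ u_A$ and
$$H(x,y)=y^2-b_A(x),\qquad M_A=H^{-1}(0)\subset M\times[-1,1].$$
By 5.1, $|H|+|dH|\ge c$. So $M_A$ is a hypersurface with a uniform tubular neighbourhood, and its second fundamental form is bounded with all derivatives. Give it the induced metric and the pullback of $(F,h)$ under the projection $\pi$. Properties a–c are then clear, except for the cell structure.

We construct the latter by piecewise linear approximation, in the manner of Whitney [28]. Order the vertices of each simplex of $K$ by colour and take the standard edgewise subdivision of order $m$. Its simplices have finitely many shapes, independent of $m$, scaled by $1/m$.

Let $\hat b_A$ be affine on these simplices, with vertex values those of $b_A$ rounded down to $m^{-2}\mathbf Z$. Let $\hat q$ be the piecewise linear interpolation of $y^2$ at $m^{-1}\mathbf Z$, and put $\hat H=\hat q(y)-\hat b_A(x)$. Then $\hat H-H$ has sup norm and Lipschitz constant at most $C/m$.

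Fix $m$ large. Then $\hat H$ has no zeros outside the tubular neighbourhood. Along each normal segment it increases at a rate at least $c$ and changes sign. Hence the normal projection $\hat H^{-1}(0)\to M_A$ is a homeomorphism, locally bi-Lipschitz with uniform constants.

The function $\hat H$ is affine on the products of the small simplices with the intervals of length $1/m$. So $\hat H^{-1}(0)$ is a complex of convex polytopes. Because of the rounding, its part over a simplex of $K$ belongs to a fixed finite list, in barycentric coordinates. The normal projection is smooth on each polytope. So the projected complex is a cell structure with uniform bounds, and its barycentric subdivision is the required triangulation.

Finally call a simplex $\sigma$ of $K$ *full* if $b_A=1$ on all closed simplices containing $\sigma$. Over a full simplex both $\hat H^{-1}(0)$ and $M_A$ equal $\sigma\times\{\pm1\}$, and the projection is the identity. Merge the cells over the interior of each full $\sigma$ into two copies of $\sigma$. The simplices which are not full form a subcomplex, so the result is again a regular cell decomposition $K_A$. Take the images of the barycentres as the points $x_e$. The construction is local, and $K_V$ is two copies of $K$. $\square$

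## 6. The local Cheeger–Müller theorem

Consider connected triples with bounded triangulation and fixed bounds. A quantity depending on such a triple and one or two vertices is called *natural* if it has two properties:

* it is invariant under isomorphisms;
* it is measurable in every family in which the simplicial complex, the flat bundle and the metrics, read in barycentric coordinates, depend measurably on a parameter.

Write $\mathfrak a_T(a)=\mathfrak a_T(t_a)$, and similarly for the other densities. These are natural. We can now state the main result.

**Theorem 6.1.** *For all bounds and every $T\ge1$ there is a natural function $J_T(a,b)=-J_T(b,a)$ such that, for every connected triple with bounded triangulation and these bounds, and every vertex $a$,*
$$\mathfrak a_T(a)-\mathfrak c_T(a)=\mathfrak r_T(a)+\sum_bJ_T(a,b),\qquad \sum_b\big(1+\operatorname{dist}(a,b)^2\big)|J_T(a,b)|\le C(T).$$
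*Moreover $|\mathfrak r_T(a)|\le C$ independently of $T$, and $\mathfrak r_T(a)\to\mathfrak r(a)$ as $T\to\infty$.*

**Proof.** The last assertion is 3.2. Fix a colouring and set
$$f(a,A)=\mathfrak d_T^{\mathbf M_A}(t_a\circ\pi),\qquad \nabla_bf(a,A)=f(a,A\cup\{b\})-f(a,A\setminus\{b\}).$$
Then $|f|\le C(T)$, $f(a,\emptyset)=0$ and $f(a,V)=2\mathfrak d_T(a)$. We need three further facts.

**1.** *For finite $A$, $\sum_af(a,A)=0$.* This is 3.3 for the closed manifold $M_A$.

**2.** *The function $f(a,\cdot)$ is continuous on $\{0,1\}^V$.* If $A$ and $A'$ agree within a large distance $r$ of $a$, then 5.2.c, 4.2 and (4.2) give $|f(a,A)-f(a,A')|\le C(T)r^{-2}$.

**3.** *Uniformly in $A$, the sum of $(1+\operatorname{dist}(a,b)^2)|\nabla_bf(a,A)|$ over $b$, and also its sum over $a$, is at most $C(T)$.* Let $U_a\subset M_A$ be the preimage of a ball of large fixed radius about $a$. These sets are small and have bounded overlap, and $\operatorname{dist}(U_a,U_b)\ge\operatorname{dist}(a,b)-C$. Apply 4.2 to $\mathbf M_A$ and the triple obtained by changing the membership of $b$. For $\operatorname{dist}(a,b)\ge C$ this gives
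$$|\nabla_bf(a,A)|\le C(T)\,W(U_a,U_b).$$
Here $W$ is computed on $\mathbf M_A$, which does not depend on $b$. So (4.2) and the symmetry of $W$ bound both sums. The remaining terms are bounded in size and number.

Let $\mathbf E_p$ denote expectation when each vertex belongs to $A$ independently with probability $p$. Set
$$j(a,b)=\int_0^1\mathbf E_p\,\nabla_bf(a,A)\,dp .$$
It satisfies the two bounds of 3.

By 2 and 3, the series $\sum_a\nabla_bf(a,A)$ converges uniformly in $A$ to a continuous function. By 1 it vanishes on the dense set of finite $A$. Hence
$$\sum_aj(a,b)=0. \tag{6.1}$$

For finite $V'\subset V$, differentiation of the polynomial $p\mapsto\mathbf E_pf(a,A\cap V')$ gives
$$f(a,V')=\int_0^1\mathbf E_p\sum_{b\in V'}\nabla_bf(a,A\cap V')\,dp .$$
Let $V'$ exhaust $V$. By 2 and 3 we may pass to the limit, and we obtain
$$\sum_bj(a,b)=f(a,V)=2\mathfrak d_T(a). \tag{6.2}$$
By (6.1) and (6.2), the kernel $\frac12(j(a,b)-j(b,a))$ has all required properties, except that it depends on the colouring.

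To remove this dependence, give the vertices independent uniform labels in $[0,1]$. Give each vertex the least colour not used by its neighbours with smaller label. The neighbour graph has bounded degree, and a fixed path with $k$ vertices has decreasing labels with probability $1/k!$. So almost surely this defines a colouring with a bounded number of colours.

Let $J_T(a,b)$ be the expectation of $\frac12(j(a,b)-j(b,a))$ over the labels. No arbitrary choice remains, so $J_T$ is invariant under isomorphisms. It is measurable, because the construction uses only least elements of finite sets, rounding, spectral calculus, integrals and limits. $\square$

**Remark.** The proof uses only 3.3, 4.2 and the boundedness and naturality of $\mathfrak d_T$. Any density with these properties is a natural divergence.

## 7. Torsion of unimodular random manifolds and measured foliations

Consider a measurable family of connected triples with bounded triangulation and common bounds, each with a root vertex $o$. A finite measure $\mu$ on this family is *unimodular* (cf. [1]) if
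$$\int\sum_bk(o,b)\,d\mu=\int\sum_bk(b,o)\,d\mu \tag{7.1}$$
for all natural $k\ge0$. Put
$$\operatorname{tr}_\mu S=\int\operatorname{tr}(t_oS)\,d\mu,\qquad \log{\det}_\mu R_q=\tfrac12\operatorname{tr}_\mu\log R_qR_q^*.$$
Let $b_q$ be the $\mu$-trace of the projection onto $\ker\Delta_q$. The analytic torsion is
$$\log\tau_{an}(\mu)=\lim_{T\to\infty}\Big(\int\mathfrak a_T(o)\,d\mu-\tfrac12(\gamma+\log T)\sum_q(-1)^qq\,b_q\Big),$$
provided the limit exists, as it does in the determinant class case. The Reidemeister torsion $\tau_{comb}(\mu)$ is defined in the same way from $\Delta^K$.

**Theorem 7.1.** *For every unimodular $\mu$,*
$$\lim_{T\to\infty}\int\big(\mathfrak a_T(o)-\mathfrak c_T(o)\big)\,d\mu=-\sum_q(-1)^q\log{\det}_\mu R_q .$$
*In particular, if both torsions are defined, then*
$$\log\tau_{an}(\mu)=\log\tau_{comb}(\mu)-\sum_q(-1)^q\log{\det}_\mu R_q .$$

**Proof.** Apply (7.1) to the positive and negative parts of $J_T$. By antisymmetry, $\int\sum_bJ_T(o,b)\,d\mu=0$. The first formula now follows from 6.1 and dominated convergence. It forces the coefficients of $\gamma+\log T$ in the two definitions to agree, which gives the second formula. $\square$

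**Corollary 7.2.** *Let $(X,\mathcal F)$ be a closed foliated Riemannian manifold with an invariant transverse measure $\Lambda$. Let $F$ be a leafwise flat Euclidean bundle whose metric on $\det F$ is leafwise flat. Let $K$ be a Borel family of bounded triangulations of the leaves, with common bounds. Then both formulas of 7.1 hold for the leafwise Laplacians and Connes' trace $\operatorname{tr}_\Lambda$ [11].*

**Proof.** The leaves have common bounds because $X$ is compact. The vertices form a Borel transversal. They are uniformly separated in the leaves, so $\Lambda$ induces a finite measure $\mu$ on it. The invariance of $\Lambda$ gives (7.1). Since $\sum t_a=1$ on each leaf, it also gives $\operatorname{tr}_\mu=\operatorname{tr}_\Lambda$. $\square$

**Example.** For a normal covering of a closed manifold, let $\mu$ count the orbits of vertices. Then 7.1 is the $L_2$-version of the Cheeger–Müller theorem for coverings ([9], [6], [29]). It is thus a consequence of the theorem for closed manifolds, for every covering group.

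## 8. Relative torsion

Let $\mathbf M,\mathbf M'$ be connected triples with bounded triangulations, identified outside finite subcomplexes $Z,Z'$. Constants may now depend on the pair. All operators are extended by zero to the sum of the Hilbert spaces belonging to $Z$, to $Z'$ and to the common part.

The differences of the heat operators are of trace class by Duhamel's principle (cf. [7], [14]). Define $\mathcal A(T)$ by inserting $\operatorname{tr}(e^{-t\Delta_q}-e^{-t\Delta'_q})$ into (2.1). Define $\mathcal C(T)$ likewise from the combinatorial Laplacians.

**Theorem 8.1.** **a.** *The operators $\log R_qR_q^*-\log R'_qR_q'^*$ are of trace class, and $\mathcal A(T)-\mathcal C(T)$ is bounded for $T\ge1$.*

**b.** *Assume one of the following conditions.*

*(i) For each of the four Laplacians $\Delta,\Delta',\Delta^K,\Delta^{K'}$, the heat operator minus the projection onto the kernel, compressed to any compact set, has norm $o(t^{-1/2})$ as $t\to\infty$.*

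*(ii) Outside a compact set, $M$ is diffeomorphic to $Y\times(0,\infty)$ with $Y$ closed and $H^*(Y,F)=0$.*

*Then*
$$\lim_{T\to\infty}\big(\mathcal A(T)-\mathcal C(T)\big)=-\frac12\sum_q(-1)^q\operatorname{tr}\big(\log R_qR_q^*-\log R'_qR_q'^*\big).$$

We prepare the proof by two lemmas. Let $0\le\theta\le1$ be smooth, $0$ on a large neighbourhood of $Z$ and $1$ outside a compact set. Define $\Theta$ as in 4.2. With $G_T=(X_0-i)^{-1}$ and $Q_0=\mathcal D_0'\Theta-\Theta\mathcal D_0$ put
$$E_T=\Theta G_T-G_T'\Theta=\sqrt T\,G'_TQ_0G_T,\qquad S=(1+\mathcal D_0^2)^{-n}.$$
Singular values are denoted by $s_j$.

**Lemma 8.2.** *We have $s_j(E_TS)\le Cj^{-2}$ uniformly in $T\ge1$. Under (i) or (ii), $E_T$ converges in norm to a compact operator.*

**Proof.** On cochains $Q_0$ has finite rank. On forms it is $d\theta\wedge\cdot-\iota_{\nabla\theta}$. Let $M_0$ be a compact smooth domain in the common part whose interior contains $\operatorname{supp}d\theta$. Hodge theory with absolute boundary conditions gives
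$$\omega|_{M_0}=dk\omega+kd\omega+p\omega,$$
with $k$ compact and $p$ of rank $\dim H^*(M_0,F)$. With $\kappa=d\theta\wedge k$ it follows that
$$d\theta\wedge\omega=-d\kappa\omega+\kappa\,d\omega+d\theta\wedge p\omega .$$
Exchanging $M$ and $M'$ and taking adjoints treats $\iota_{\nabla\theta}$. Thus, as a form on the domains of $\mathcal D_0$ and $\mathcal D_0'$,
$$Q_0=\kappa_0+d_0'\kappa_1+\kappa_2d_0+d_0'^*\kappa_3+\kappa_4d_0^*. \tag{8.1}$$
Here $\kappa_0$ has finite rank. The other $\kappa_i$ are compact and factor through restriction to a compact set, so $s_j(\kappa_iS)=O(j^{-2})$.

The operators $G_T$, $\sqrt Td_0G_T$ and $\sqrt Td_0^*G_T$ have norm at most $1$ and commute with $S$. By the spectral theorem they converge strongly, together with their adjoints. The same holds for the corresponding factors on the left. So the last four terms of (8.1) contribute to $E_T$ operators which converge in norm to compact operators and satisfy the asserted bound.

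The remaining term $\sqrt TG_T'\kappa_0G_T$ has bounded rank. It also has bounded norm, since $\|E_T\|\le2$. This proves the first assertion. It also shows that the strong limit $i(\Theta\Pi-\Pi'\Theta)$ of $E_T$ is compact.

Assume (i). We have $\Pi'E_T\Pi=0$ and
$$\Pi'E_T\Pi^\perp=\Pi'\Theta\Pi^\perp(G_T-i),\qquad \Pi'^\perp E_T\Pi=(i-G_T')\Pi'^\perp\Theta\Pi .$$
These converge in norm, because $\Pi'\Theta\Pi^\perp$ and $\Pi'^\perp\Theta\Pi$ are compact. For compact $U$,
$$\|1_U\Pi^\perp G_T\|^2\le\int_0^\infty e^{-s}\,\|1_U(e^{-sT\mathcal D_0^2}-\Pi)1_U\|\,ds=o(T^{-1/2}),$$
and likewise on $M'$. Since $Q_0$ has compact support, $\Pi'^\perp E_T\Pi^\perp\to0$ in norm.

Assume (ii). Choose $d\theta$ supported far out and $M_0=Y\times[s,s']$. Then $p=0$. On cochains, $\delta'\Theta-\Theta\delta$ anticommutes with the coboundaries and factors through restriction to a finite subcomplex $K_1$. We may assume $K_1\subset M_0$. Choose a finite subcomplex $K_2\supset M_0$. Restriction from $K_2$ to $K_1$ vanishes in cohomology, so it is null-homotopic. Hence $\delta'\Theta-\Theta\delta=-\delta'\kappa+\kappa\delta$ with $\kappa$ of finite rank, and similarly for the adjoint part. So (8.1) holds with $\kappa_0=0$, and $E_T$ converges in norm. $\square$

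Put
$$\Psi_T(\eta)=Pe^{-X_\eta^2}P-P'e^{-X_\eta'^2}P',\qquad L_T=\int_0^{\sqrt T}\big(\Psi_T(\eta)-1_{\eta\le\eta_0}\Psi_T(0)\big)\frac{d\eta}\eta .$$
By the proof of 3.2, $L_T$ converges strongly to $-\frac12(\log RR^*-\log R'R'^*)$.

**Lemma 8.3.** *$L_T$ is bounded in trace norm. Under (i) or (ii) it converges in trace norm.*

**Proof.** Let $\eta,\zeta$ be complex numbers for which $G=(X_\eta-\zeta)^{-1}$ and $G'$ have norm at most $2$. Then
$$\Theta G-G'\Theta=U'\big(E_T+\eta\,G_T'(B'\Theta-\Theta B)G_T\big)U, \tag{8.2}$$
where
$$U=1+(\zeta-i-\eta B)G,\qquad U'=1+G'(\zeta-i-\eta B').$$
The operator $B'\Theta-\Theta B$ has finite rank.

For $u=GPv$ we have $\sqrt T\mathcal D_0u=Pv+\zeta u-\eta Bu$. Both $P$ and $B$ map into the domains of all powers of $\mathcal D_0$, and $T\ge1$. By induction, $\|S^{-1}UP\|$ is bounded by a polynomial in $|\eta|+|\zeta|$. On cochains $\Theta$ is the identity up to finite rank. So 8.2 and (8.2) give, for a fixed $m$,
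$$s_j(PGP-P'G'P')\le C(1+|\eta|+|\zeta|)^m\,j^{-2}. \tag{8.3}$$

Now write $\Psi_T(\eta)$ as a Cauchy integral in $\zeta$. For small complex $\eta$ use the lines $\operatorname{Im}\zeta=\pm1$. Then $\Psi_T$ is holomorphic and bounded in trace norm, so $\|\Psi_T(\eta)-\Psi_T(0)\|_1\le C|\eta|$. For $0<\eta\le\sqrt T$ use the curve at distance $1$ from $\{\lambda\in\mathbf R:|\lambda|\ge c_0\eta\}$, which is permitted by 3.1. This gives $\|\Psi_T(\eta)\|_1\le Ce^{-c_0^2\eta^2/2}$. The two bounds prove the first assertion.

Assume (i) or (ii), and fix real $\eta$ and $\operatorname{Im}\zeta=\pm1$. By (3.3), $U$ and $U'$ converge strongly together with their adjoints. By 8.2 the middle factor of (8.2) converges in norm to a compact operator. So $PGP-P'G'P'$ converges in norm, and by (8.3) in trace norm. Dominated convergence, first in $\zeta$ and then in $\eta$, finishes the proof. $\square$

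**Proof of 8.1.** Call a vertex *far* if its star has distance more than $2L$ from $Z$. Here $L$ is taken for common bounds of all triples occurring below. Let $\varphi_0=1-\sum_{a\text{ far}}t_a$ on $M$, and define $\varphi_0'$ likewise on $M'$. For each of our densities $\mathfrak p$ put
$$\mathfrak p^{rel}=\mathfrak p(\varphi_0)-\mathfrak p'(\varphi_0')+\sum_{a\text{ far}}\big(\mathfrak p(t_a)-\mathfrak p'(t_a)\big). \tag{8.4}$$
The series converges absolutely, by 4.2 and (4.2) with $U=Z^L$. By (4.4) we may interchange summation and integration, so $\mathfrak a_T^{rel}=\mathcal A(T)$ and $\mathfrak c_T^{rel}=\mathcal C(T)$. By the last assertion of 4.2,
$$\mathfrak r_T^{rel}=-\operatorname{Str}L_T+o(1).$$

We show that $\mathfrak d_T^{rel}=0$. Let $A\subset V$ be finite and contain all vertices in a large neighbourhood of $Z$. Then $M_A$ contains two copies of a neighbourhood of $Z$. Replace both copies of $Z$ by $Z'$. This gives a closed triple $\mathbf M'_A$ with bounds independent of $A$.

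Form (8.4) for the defects of $\mathbf M_A$ and $\mathbf M_A'$, using the pulled back functions. It vanishes by 3.3. By 4.2 and (4.2), the vertices at distance more than $r$ from $Z$ contribute at most $C(T)r^{-2}$, uniformly in $A$. As $A$ exhausts $V$, each single term tends to twice the corresponding term for $\mathbf M,\mathbf M'$, as in step 2 of 6.1. Hence $\mathfrak d_T^{rel}=0$, that is,
$$\mathcal A(T)-\mathcal C(T)=\mathfrak r_T^{rel}\qquad\text{for all }T\ge1. \tag{8.5}$$
Both assertions now follow from 8.3, since a strong limit of operators bounded in trace norm is of trace class. $\square$

We return to the spectral assumption of [14]. Under it the relative heat trace is $\dim\ker\Delta_q-\dim\ker\Delta'_q+O(e^{-ct})$ (cf. [23]). The relative $\zeta$-functions are then holomorphic at $0$, and one sets
$$\log\tau_{an}(M,M')=\frac12\sum_q(-1)^qq\,\zeta'(0,\Delta_q,\Delta_q').$$
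The combinatorial Laplacians define $\tau_{comb}(K,K')$ in the same way.

**Corollary 8.4.** *Suppose $\inf\sigma_e(\Delta_q)>0$ on $M$ for all $q$. Then*
$$\log\tau_{an}(M,M')=\log\tau_{comb}(K,K')-\sum_q(-1)^q\log\frac{|\det R_q|}{|\det R_q'|}.$$

**Proof.** The assumption says that the unreduced $L_2$-cohomology of $M$ is finite-dimensional. This property passes to $K$ by the proof of 3.1, to $K'$ by a perturbation of finite rank, and then to $M'$. So (i) holds. The two torsions are the limits of $\mathcal A(T)$ and $\mathcal C(T)$ after subtraction of the zero mode terms. These terms agree, because $R_q$ and $R'_q$ are invertible. Now apply 8.1.b. $\square$

**Remark.** The identity (8.5) and the boundedness in 8.1.a hold for every pair. We do not determine the limit when both (i) and (ii) fail. The rate $t^{-1/2}$ is that of a cylindrical end with cohomology, where bounded harmonic forms are expected to contribute to the regulator as well (cf. [17]).
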